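# Noisy interference in parallel Gaussian channels: a proof by data processing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shang, Chen, Kramer and Poor gave conditions under which separate coding, with interference treated as noise, achieves the sum capacity of a parallel Gaussian interference channel. We give a short proof of their full theorem. For arbitrary independent inputs, the sum of the two mutual informations equals the tangent plane of the Gaussian rate formula minus two differences of relative entropies. Data processing bounds these two differences below by opposite numbers. The proof needs no single-letterization, extremal entropy lemma or concavity argument, and it does not assume the scalar theorem.

## 1. The theorem and its earlier proofs

For $i=1,\dots,m$, sub-channel $i$ is

$$
Y_{1i}=\sqrt{c_i}\,X_{1i}+\sqrt{a_i}\,X_{2i}+Z_{1i},\qquad
Y_{2i}=\sqrt{d_i}\,X_{2i}+\sqrt{b_i}\,X_{1i}+Z_{2i},
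$$

where $0\le a_i<d_i$ and $0\le b_i<c_i$. The noises are independent standard Gaussians. Let $C(P,Q)$ be the sum capacity when the two users have total average powers at most $P$ and $Q$. Let $C_i(p,q)$ be the sum capacity of sub-channel $i$ alone. Logarithms are natural.

Gaussian codebooks, with interference treated as noise, achieve on sub-channel $i$ the sum rate

$$
F_i(p,q)=\frac12\log\frac{1+c_ip+a_iq}{1+a_iq}+\frac12\log\frac{1+b_ip+d_iq}{1+b_ip}.
$$

The *noisy-interference region* of the sub-channel is

$$
\mathcal A_i=\Big\{(p,q)\in\mathbb R_+^2:\ \sqrt{b_i/c_i}\,(1+a_iq)+\sqrt{a_i/d_i}\,(1+b_ip)\le1\Big\}.
$$

As in [1], $k\in\partial C_i(\xi)$ means that $C_i(\eta)\le C_i(\xi)+k\cdot(\eta-\xi)$ for all $\eta\in\mathbb R_+^2$.

**Theorem 1** ([1, Theorem 3]). *Let $(P,Q)=\sum_i\xi_i$ with $\xi_i\in\mathcal A_i$, and suppose that one vector $k$ lies in $\partial C_i(\xi_i)$ for every $i$. Then*

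$$
C(P,Q)=\max_{\eta_i\in\mathbb R_+^2,\ \sum_i\eta_i=(P,Q)}\ \sum_iC_i(\eta_i)=\sum_iF_i(\xi_i).
$$

*Thus independent transmission across sub-channels, with interference treated as noise, achieves the sum capacity.*

Zero powers, zero cross gains and boundary points of $\mathcal A_i$ are all allowed. The further hypothesis $\sqrt{a_ic_i}+\sqrt{b_id_i}<\sqrt{c_id_i}$ of [1] will not be needed. The proofs in [1] take $\xi_i\in\mathcal A_i$, as we do, although the displayed definition of the power region there leaves this implicit. The Appendix shows that the two readings agree.

### Earlier proofs

The case $m=1$ is due to Shang, Kramer and Chen [2], Motahari and Khandani [3], and Annapureddy and Veeravalli [4]. I know of two routes to the general case.

* **The original proof [1]** assumes the scalar theorem and sorts the sub-channels into four types. It gives the receivers side information (a "genie") whose parameters solve quadratic equations. It single-letterizes by Gaussian maximality of conditional entropy and proves that the resulting bound is concave and monotone. It then matches the value and derivatives of that bound with those of $C_i$.
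* **Shang and Poor [6]** obtain the result as a special case of a theorem on vector channels. They use Gaussian maximality of conditional entropy, a worst-case-noise lemma, convexity of the genie-aided optimization problem, and a comparison of two Karush–Kuhn–Tucker systems.

Annapureddy and Veeravalli [5] avoid the derivative computation by observing that an upper bound which touches a function at an interior point shares its gradient. Their general theorem needs full-rank input covariances, so it excludes allocations in which a user leaves a sub-channel unused.

Genie bounds for general channels appear in [7, 8]. Recently Qu et al. [9] used relative-entropy estimates to prove such a bound tight for finite-alphabet channels close to interference-free ones, without cost constraints.

### What is new

The Gaussian proofs above construct a second, genie-aided rate function and then have to show where it is maximized. We never form that function. We use an exact identity, (3), whose main term is already the tangent plane of $F_i$, and one data-processing inequality, (5), which gives the sign of the remainder. The argument is the same for every block length, every $m$ and every type of sub-channel.

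One ingredient is borrowed. The variable $Y_1+N$ below is, up to scale, the genie signal of [2–4]. Observations (a) and (d) correspond to the "smart" and "useful" conditions of [4], and the parameter choice (4) also follows [4]. No result of those papers is assumed.

Besides Fano's inequality and the achievability of $F_i$, we use only the chain rule and the data-processing inequalities for relative entropy and mutual information [10].

## 2. The tangent-plane bound

Fix points $\xi_i=(p_i,q_i)\in\mathcal A_i$, and let

$$
L_i(\eta)=F_i(\xi_i)+\nabla F_i(\xi_i)\cdot(\eta-\xi_i)
$$

be the tangent plane of $F_i$ at $\xi_i$. A block of $n$ channel uses is an $m\times n$ array with one row per sub-channel. The *power* of row $i$ of an array $G$ is $\frac1n\mathbb E\|G_i\|^2$.

**Proposition 2.** *Let $X_1,X_2$ be independent zero-mean input arrays whose $i$th rows have the finite power pair $\eta_i$. The entries within each array may be arbitrarily dependent. Then*

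$$
I(X_1;Y_1)+I(X_2;Y_2)\le n\sum_iL_i(\eta_i).
$$

**Proof.** Coefficients act row by row, and we usually drop the index $i$.

Alongside the actual inputs, consider reference inputs $X_1^*,X_2^*$ with independent zero-mean Gaussian entries, of variances $p_i$ and $q_i$ in row $i$. For a function $G$ of the inputs and noises, let $G^*$ be the same function of the reference inputs and noises. Write

$$
D(G)=D(\text{law of }G\,\|\,\text{law of }G^*).
$$

By data processing, applying a fixed map to $G$, or adding independent noise, cannot increase $D$. By the chain rule,

$$
D(G,H)=D(G)+D(H)+I(G;H)\quad\text{if $G^*$ and $H^*$ are independent.}\tag{1}
$$

**Step 1: an identity.** Let $T_1=\sqrt a\,X_2+Z_1$ and $T_2=\sqrt b\,X_1+Z_2$, so that $I(X_j;Y_j)=h(Y_j)-h(T_j)$.

Let $G$ be one of $Y_1,T_1,Y_2,T_2$, and let $v_i$ and $v_i^*$ be the powers of row $i$ of $G$ and $G^*$. The density $f$ of $G^*$ is a product of Gaussian densities, so

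$$
h(G)+D(G)=-\mathbb E\log f(G)=\frac n2\sum_i\Big[\log(2\pi e\,v_i^*)+\frac{v_i-v_i^*}{v_i^*}\Big].\tag{2}
$$

Here $h(G)$, and hence $D(G)$, is finite, because $G$ has finite power and contains an independent nondegenerate Gaussian summand.

The bracket in (2) is the tangent line of $v\mapsto\log(2\pi ev)$ at $v_i^*$, evaluated at $v_i$. Moreover, $v_i$ is the same affine function of $\eta_i$ as $v_i^*$ is of $\xi_i$. These four affine functions are the numerators and denominators in $F_i$. Adding the four instances of (2) with their signs therefore gives

$$
I(X_1;Y_1)+I(X_2;Y_2)=n\sum_iL_i(\eta_i)-\big[D(Y_1)-D(T_1)\big]-\big[D(Y_2)-D(T_2)\big].\tag{3}
$$

**Step 2: splitting the noise.** Let $s=1+aq$ and $s'=1+bp$ be the variances of the entries of $T_1^*$ and $T_2^*$. In each row choose $t,t'>0$ with

$$
t+t'=1,\qquad t\ge s\sqrt{b/c},\qquad t'\ge s'\sqrt{a/d}.\tag{4}
$$

This is possible because $\xi_i\in\mathcal A_i$ says that the two lower bounds sum to at most $1$. If one of them is zero, the other is $\sqrt{a/d}$ or $\sqrt{b/c}$, which is less than $1$.

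Write $Z_j=U_j+V_j$ with independent Gaussian parts, where the entries of $U_1,V_2$ have variance $t$ and those of $U_2,V_1$ have variance $t'$. Put

$$
W_1=\sqrt a\,X_2+V_1,\qquad W_2=\sqrt b\,X_1+V_2 .
$$

As in Step 1, $D(W_1)$ and $D(W_2)$ are finite. We claim that

$$
D(Y_1)-D(T_1)\ \ge\ D(W_2)-D(W_1).\tag{5}
$$

Exchanging the users then gives $D(Y_2)-D(T_2)\ge D(W_1)-D(W_2)$. So the two brackets in (3) have a nonnegative sum, and the proposition follows.

**Step 3: proof of (5).** Let $N=(s/t)\,U_1-T_1$.

**(a)** *$N^*$ is independent of $(T_1^*,Y_1^*)$.* These arrays are jointly Gaussian and independent from entry to entry. In each entry, $\operatorname{Cov}(N^*,T_1^*)=(s/t)t-s=0$, and $N^*$ does not involve $X_1^*$.

**(b)** *$I(Y_1;N)\le I(T_1;N)$.* Indeed $Y_1=T_1+\sqrt c\,X_1$, and $X_1$ is independent of $(T_1,N)$.

**(c)** *$D(T_1,N)\le D(W_1)$.* Since $T_1=W_1+U_1$, the pair $(T_1,N)$ is a function of $W_1$ and the independent noise $U_1$.

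**(d)** *$D(W_2)\le D(Y_1+N)\le D(Y_1,N)$.* We have

$$
\sqrt{b/c}\,(Y_1+N)=\sqrt b\,X_1+\sqrt{b/c}\,(s/t)\,U_1 .
$$

The noise on the right has variance $bs^2/(ct)$, which is at most $t$ by (4). Add independent Gaussian noise to bring this variance up to $t$. The result has the law of $W_2$, for the actual and the reference inputs alike.

By (a), the chain rule (1) applies to both $(Y_1,N)$ and $(T_1,N)$. The terms $D(N)$, $I(T_1;N)$ and $I(Y_1;N)$ are finite by (c) and (b). Using (c) and (d), then (1), then (b), we obtain

$$
\begin{aligned}
D(W_2)-D(W_1)&\le D(Y_1,N)-D(T_1,N)\\
&=D(Y_1)-D(T_1)+I(Y_1;N)-I(T_1;N)\\
&\le D(Y_1)-D(T_1).\qquad\blacksquare
\end{aligned}
$$

## 3. Proof of Theorem 1

Subtracting the means of the inputs leaves both mutual informations unchanged and does not increase any power. Fano's inequality and Proposition 2 therefore give, for every power budget $(P,Q)$,

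$$
C(P,Q)\le\max\Big\{\sum_iL_i(\eta_i):\ \eta_i\in\mathbb R_+^2,\ \sum_i\eta_i\le(P,Q)\Big\}.\tag{6}
$$

First consider sub-channel $i$ alone. Proposition 2 with Gaussian inputs gives $F_i\le L_i$ on $\mathbb R_+^2$. Any affine function lying above $F_i$ on $\mathbb R_+^2$ has positive slopes, since $F_i\to\infty$ along both axes. Hence (6), applied to this one sub-channel, yields

$$
F_i\le C_i\le L_i\quad\text{on }\mathbb R_+^2,\qquad\text{with equality throughout at }\xi_i.\tag{7}
$$

The hypothesis $k\in\partial C_i(\xi_i)$ now gives $F_i(\eta)\le F_i(\xi_i)+k\cdot(\eta-\xi_i)$ for all $\eta\in\mathbb R_+^2$. In particular, both entries of $k$ are positive. Taking the one-sided derivative at $\xi_i$ along the segment towards $\eta$, we get

$$
L_i(\eta)\le F_i(\xi_i)+k\cdot(\eta-\xi_i)\qquad(\eta\in\mathbb R_+^2).\tag{8}
$$

Substitute (8) into (6). Since $\sum_i\eta_i\le(P,Q)=\sum_i\xi_i$, we obtain

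$$
C(P,Q)\le\sum_iF_i(\xi_i).
$$

Conversely, separate coding gives $C(P,Q)\ge\sum_iC_i(\eta_i)$ for every allocation of $(P,Q)$. At $\eta_i=\xi_i$ this sum is $\sum_iF_i(\xi_i)$, by (7). $\blacksquare$

## 4. Remarks

The proof is complete, and nothing below is used in it.

**The hypothesis is explicit.** We showed that $k\in\partial C_i(\xi_i)$ implies (8), and the converse follows from (7). Condition (8) says that $\nabla F_i(\xi_i)\le k$ coordinatewise, with equality in each coordinate where $\xi_i$ is positive. So the hypothesis can be checked from $F_i$ alone, even on the boundary of $\mathcal A_i$.

**The symmetric case** ([1, Theorem 4]). Let $a_i=b_i$, $c_i=d_i$ and $a_i/c_i<1/4$. As $(p,p)$ runs through $\mathcal A_i$, the derivative

$$
\frac{d}{dp}F_i(p,p)=\frac{c_i}{(1+a_ip)(1+a_ip+c_ip)}
$$

decreases from $c_i$ to $w_i=4a_i^2/(\sqrt{c_i}-\sqrt{a_i})^2$. For positive $\kappa\ge\hat w=\max_iw_i$, let $p_i(\kappa)$ be the point where it equals $\kappa$, or $0$ if $\kappa\ge c_i$. Then (8) holds with $\xi_i=(p_i(\kappa),p_i(\kappa))$ and $k=(\kappa/2,\kappa/2)$. By continuity, Theorem 1 covers every $P=Q\le\sum_ip_i(\hat w)$, where the bound is infinite if $\hat w=0$. This is the threshold $\bar P$ of [1].

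**Why $\mathcal A_i$ appears.** Steps 2 and 3 do not use zero means. They show that

$$
D(T_1)+D(T_2)\le D(Y_1)+D(Y_2)\tag{9}
$$

for all independent finite-power inputs. This property characterizes the noisy-interference region. Take $m=n=1$, any reference powers $(p,q)$, and $X_j=X_j^*+\mu_j$. Twice the right side minus twice the left side of (9) is

$$
\frac{(\sqrt c\,\mu_1+\sqrt a\,\mu_2)^2}{s+cp}+\frac{(\sqrt b\,\mu_1+\sqrt d\,\mu_2)^2}{s'+dq}-\frac{a\mu_2^2}{s}-\frac{b\mu_1^2}{s'} .
$$

This quadratic form in $(\mu_1,\mu_2)$ has determinant

$$
\frac{cd-(s\sqrt{bd}+s'\sqrt{ac})^2}{ss'(s+cp)(s'+dq)},
$$

which is negative when $(p,q)\notin\mathcal A_1$. So (9) holds for all inputs exactly when $(p,q)\in\mathcal A_1$. This does not assert that treating interference as noise is suboptimal elsewhere.

## Appendix. The two readings of the power region in [1] agree

Read literally, the displayed definition in [1] asks that $k\in\partial C_i(\xi_i)$ for some $\xi_i\in\mathcal A_i$, but allows $(P,Q)=\sum_i\xi_i'$ for any points with $k\in\partial C_i(\xi_i')$. The proofs in [1] do not distinguish $\xi_i'$ from $\xi_i$. For completeness we show that the two points must coincide.

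Work on one sub-channel, with $\xi=(p,q)$, and let the zero-mean input $X_1$ have power $\tilde p$. Put $S=Y_1+N=\sqrt c\,X_1+(s/t)U_1$. In (d) we discarded the gap $\Delta=D(S,N)-D(S)$, so this gap may be subtracted from the bound in Proposition 2.

The least-squares coefficient of $N$ on $S$ is

$$
\lambda(\tilde p)=\frac{\mathbb E\langle N,S\rangle}{\mathbb E\|S\|^2}=\frac{s(s/t-1)}{c\tilde p+s^2/t},
$$

which is strictly decreasing in $\tilde p$. Under the reference inputs, $N$ given $S$ has law $\mathcal N(\lambda(p)S,\sigma^2I)$, with $\sigma^2>0$ independent of $n$. By the chain rule, $\Delta$ is the conditional relative entropy of $N$ given $S$ with respect to this law. The conditional relative entropy with respect to $\mathcal N(\lambda(\tilde p)S,\sigma^2I)$ is nonnegative, and $\mathbb E\|S\|^2\ge n$. Hence

$$
\Delta\ge\frac{\mathbb E\|N-\lambda(p)S\|^2-\mathbb E\|N-\lambda(\tilde p)S\|^2}{2\sigma^2}\ge\frac{n\,(\lambda(p)-\lambda(\tilde p))^2}{2\sigma^2}.
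$$

The same argument applies to user 2. Proposition 2 therefore holds with $L_i-g$ in place of $L_i$, where $g\ge0$ is continuous and vanishes only at $\xi$.

Let $K(\eta)$ be the right side of (8). If $k$ lies in both $\partial C_i(\xi)$ and $\partial C_i(\xi')$, then $C_i(\xi')=K(\xi')$. The improved form of (6), together with (8), gives $K(\xi')\le K(\eta)-g(\eta)$ for some $\eta\le\xi'$. Since $k$ has positive entries, this forces $\eta=\xi'$ and $g(\eta)=0$. Thus $\xi'=\xi$. $\blacksquare$
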